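\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{result}{Main result}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}{Assumption}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\SEE}{\mathrm{SEE}}
\newcommand{\BL}{\mathrm{BL}}
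\newcommand{\UE}{\mathrm{UE}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of weak well-posedness for stochastic Volterra equations with completely monotone kernels and non-degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hamaguchi's theorem on weak well-posedness of non-degenerate stochastic Volterra equations and their Markovian lifts, under the original hypotheses. One energy inequality shows that a Lipschitz equation can be made to follow any given solution by a control of small cost. Uniqueness in law, continuity in the initial condition and the Markov property follow directly. Iterating the same estimate constructs a solution as an almost sure limit. We need no compactness argument, no martingale problem and no approximation of the kernel in the equation.
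\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra equation; Markovian lift; uniqueness in law; generalized coupling.


\section{Introduction}\label{intro}

This paper concerns the stochastic Volterra equation (SVE)
\begin{equation}\label{SVE}
X_t=x(t)+\int_0^tK(t-s)b(X_s)\,\diff s+\int_0^tK(t-s)\sigma(X_s)\,\diff W_s,\quad t>0,
\end{equation}
where $W$ is a Brownian motion in $\bR^d$, $b:\bR^n\to\bR^n$ and $\sigma:\bR^n\to\bR^{n\times d}$. The kernel $K(t)=\int e^{-\theta t}\mu(\diff\theta)$ is completely monotone and may blow up at the origin. Solutions are in general neither Markov processes nor semimartingales, so the classical uniqueness theory for elliptic diffusions does not apply. Hamaguchi \cite{Ha25} showed that non-degenerate noise nevertheless makes the equation well posed.

\begin{result}[Informal version of Theorem \ref{main}]
Let $b$ and $\sigma$ be uniformly continuous, and let $\sigma\sigma^\top$ be uniformly elliptic. If the modulus of continuity of $\sigma$ balances the singularity of $K$, then \eqref{SVE} has a weak solution, whose law is unique. The solution lifts to a Feller Markov process on a Hilbert space.
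\end{result}

For $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ and a $\gamma$-H\"older $\sigma$, the balance holds when $\alpha\gamma>\frac12$. Our contribution is a simpler proof of the whole theorem. The related literature falls into three groups.
\begin{itemize}
\item\underline{SVEs with non-Lipschitz coefficients.}
General weak existence results are due to Abi Jaber, Cuchiero, Larsson and Pulido \cite{ACLP21}. For scalar equations with the fractional kernel and $\alpha\gamma>\frac12$, pathwise uniqueness was proved by Mytnik and Salisbury \cite{MS15} and by Pr\"omel and Scheffels \cite{PS22}. Below that threshold it can fail for degenerate $\sigma$; see Xiong and Zheng \cite{XZ26} and Huber \cite{Hu26}.
\item\underline{Markovian lifts.}
The representation of a Volterra process as a mixture of Ornstein--Uhlenbeck processes goes back to Carmona and Coutin \cite{CC98}. We use the Hilbert space version of Hamaguchi \cite{Ha24}, in which $X_t=\mu[Y_t]:=\int Y_t\,\diff\mu$ and $Y$ solves the stochastic evolution equation (SEE)
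\begin{equation}\label{SEE}
\diff Y_t(\theta)=-\theta Y_t(\theta)\,\diff t+b(\mu[Y_t])\,\diff t+\sigma(\mu[Y_t])\,\diff W_t,\qquad Y_0=y.
\end{equation}
\item\underline{Generalized couplings.}
Kulik and Scheutzow \cite{KS20} proved uniqueness in law for delay equations by steering a well-posed equation towards a given solution and paying for the control with Girsanov's theorem. The estimate of that payment by Pinsker's inequality is used in \cite{BKS20}. The method was applied to SPDEs by Han \cite{Han22,Han23,Han26} and by Butkovsky and Mytnik \cite{BM24}, and to \eqref{SEE} in \cite{Ha25}.
\end{itemize}

The closest work is \cite{Ha25}, which contains the only earlier proof of the theorem that we know; we refer to its arXiv version of October 2023. That proof regularizes both the kernel and the coefficients. It stops the control at three separate thresholds, localizes further using moment bounds, and tunes eight sequences of parameters. Existence then requires tightness, Skorokhod's representation, the stability theorem of \cite{ACLP21} and martingale representation. The Markov property is inherited through two approximation steps.

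We keep the strategy of \cite{KS20}. From \cite{Ha24,Ha25} we take the lift, the weights $r_m$, the use of It\^o's formula in the weighted norms, and the inequality \eqref{CS} below. The simplification comes from three changes.

First, we use the feedback $v=(X-\hat X)/\ep$, where $\hat X$ is the controlled process. The squared differences of the coefficients are then bounded by a multiple of $1+|v|^2$, and the term $|v|^2$ is absorbed by the dissipation that the feedback creates. A single inequality, \eqref{energy}, therefore controls both the error and the cost, for regular and singular kernels alike. (Linear feedback with a mean-square cost, with the coefficients smoothed after the gain is chosen, is also the scheme of \cite{Han26} for the heat equation.)

Second, we let each Lipschitz approximation follow the preceding one, and add up the controls. The approximations converge almost surely, and one change of measure turns the limit into a weak solution. We have not seen this existence argument elsewhere.

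Third, our estimate allows a random initial value lying in a small ball. This gives continuity in $y$ and the Markov property with almost no further work.

Section \ref{sol} sets up the lift and Section \ref{sec-main} states the theorem. The proof is in Section \ref{sec-proof}. The Appendix contains the Picard iteration for Lipschitz coefficients. We use no result on SVEs or SEEs without proving it.

\subsection*{Notations}

The symbol $|\cdot|$ stands for the Euclidean or Frobenius norm, and $L^2_\loc:=L^2_\loc(\bR_+;\bR^n)$. A \emph{setup} is a complete probability space $(\Omega,\cF,\bP)$ with a filtration $\bF=(\cF_t)_{t\ge0}$ satisfying the usual conditions and a $d$-dimensional $\bF$-Brownian motion $W$. For probability measures on a Polish metric space, let
\[
d_\BL(P,P'):=\sup\Big\{\Big|\int f\,\diff P-\int f\,\diff P'\Big|\ :\ f\text{ is $1$-Lipschitz with values in }[0,1]\Big\}.
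\]
This metric and the L\'evy--Prokhorov metric both induce weak convergence \cite[Theorem 11.3.3]{Du02}.

Besides basic It\^o calculus and Girsanov's theorem, we use two standard facts.
\begin{itemize}
\item\emph{Stochastic Fubini theorem} \cite[Theorem IV.65]{Pr04}. Let $Z$ be a continuous semimartingale, $\nu$ a finite measure, and $\phi_s(\theta)$ jointly measurable for the predictable and Borel $\sigma$-fields. If $s\mapsto\int|\phi_s|^2\,\diff\nu$ is a.s.\ locally bounded, then the integrals of $\phi$ against $\diff Z_s$ and $\nu(\diff\theta)$ may be interchanged.
\item\emph{Pinsker's inequality} \cite[Lemma 2.5]{Ts09}. If $\bQ\sim\bP$, then $\sup_A|\bP(A)-\bQ(A)|^2\le\frac12\bE_\bP[\log(\diff\bP/\diff\bQ)]$.
\end{itemize}


\section{Solution concepts for SVEs and SEEs}\label{sol}

The following is assumed throughout.

\begin{assum}\label{assum}
We have $K(t)=\int e^{-\theta t}\mu(\diff\theta)$ for a Radon measure $\mu$ on $[0,\infty)$. A non-increasing function $r$ on $[0,\infty)$ is given, with $1\wedge\theta^{-1/2}\le r(\theta)\le1$ and $R:=\int r\,\diff\mu<\infty$.
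\end{assum}

The kernel is called \emph{regular} if $\mu$ is finite, that is, if $K(0+)<\infty$, and \emph{singular} otherwise. Let $\cH$ and $\cV$ be the separable Hilbert spaces of $\bR^n$-valued functions with norms
\[
\|y\|_\cH^2:=\int r|y|^2\,\diff\mu,\qquad\|y\|_\cV^2:=\int(1+\theta)r|y|^2\,\diff\mu.
\]
Put $\mu[y]:=\int y\,\diff\mu$ if $y\in L^1(\mu)$, and $\mu[y]:=0$ otherwise. This is a Borel map on $\cH$. Since $(1+\theta)r^2\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
|\mu[y]|\le\|y\|_{L^1(\mu)}\le R^{1/2}\|y\|_\cV.
\end{equation}
For $y\in\cH$ and $t>0$, define $(\cK y)(t):=\int e^{-\theta t}y(\theta)\,\mu(\diff\theta)$. By \eqref{trace},
\begin{equation}\label{Ky}
\int_0^\infty e^{-t}|(\cK y)(t)|^2\,\diff t\le R\int\frac{1+\theta}{1+2\theta}\,r|y|^2\,\diff\mu\le R\|y\|_\cH^2.
\end{equation}
Taking $y$ constant shows that $\int_0^\infty e^{-t}K(t)^2\,\diff t<\infty$.

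The path space is the Polish space $\Lambda:=C(\bR_+;\cH)\cap L^2_\loc(\bR_+;\cV)$, with the complete metric
\[
d_\Lambda(w,w'):=\sum_{T=1}^\infty2^{-T}\frac{\|w-w'\|_{\Lambda_T}}{1+\|w-w'\|_{\Lambda_T}},\qquad
\|w\|_{\Lambda_T}^2:=\sup_{t\le T}\|w_t\|_\cH^2+\int_0^T\|w_t\|_\cV^2\,\diff t.
\]
By \eqref{trace}, the map $w\mapsto\mu[w]$ is continuous from $\Lambda$ to $L^2_\loc$.

Fix a setup, an $\cF_0$-measurable $\cH$-valued random variable $\xi$, and an $\bR^n$-valued It\^o process $Z=\int_0^\cdot\beta_s\,\diff s+\int_0^\cdot\gamma_s\,\diff W_s$. Here $\beta,\gamma$ are predictable, and $|\beta|+|\gamma|^2$ is a.s.\ locally integrable. Choosing a jointly measurable representative of $\xi$, define
\begin{equation}\label{S}
S(\xi,Z)_t(\theta):=e^{-\theta t}\xi(\theta)+Z_t-\theta\int_0^te^{-\theta(t-s)}Z_s\,\diff s=e^{-\theta t}\xi(\theta)+\int_0^te^{-\theta(t-s)}\,\diff Z_s.
\end{equation}
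The first expression is pathwise, non-anticipating and linear in $(\xi,Z)$. It also gives
\begin{equation}\label{Sbound}
|S(\xi,Z)_t(\theta)|\le|\xi(\theta)|+2\sup_{s\le t}|Z_s|.
\end{equation}
The next lemma collects the linear theory that we need; compare \cite[Section 2]{Ha24}.

\begin{lemm}\label{linear}
The process $Y=S(\xi,Z)$ is adapted and has paths in $\Lambda$ a.s. If $\nu$ is a measure with $\nu\le Cr\mu$ for some constant $C$, then a.s., for all $t\ge0$,
\begin{equation}\label{Ito}
\int|Y_t|^2\diff\nu+2\int_0^t\!\!\int\theta|Y_s|^2\diff\nu\,\diff s
=\int|\xi|^2\diff\nu+2\int_0^t\Big\langle\int Y_s\,\diff\nu,\diff Z_s\Big\rangle+\nu(\bR_+)\int_0^t|\gamma_s|^2\diff s.
\end{equation}
Moreover, for a.e.\ $t>0$, a.s.,
\begin{equation}\label{conv}
\mu[Y_t]=(\cK\xi)(t)+\int_0^tK(t-s)\,\diff Z_s.
\end{equation}
\end{lemm}

\begin{proof}
The measure $r\mu$ is finite, so \eqref{Sbound} and dominated convergence show that the adapted process $Y$ is continuous in $\cH$. For each $\theta$ we have $\diff Y_t(\theta)=-\theta Y_t(\theta)\,\diff t+\diff Z_t$. Apply It\^o's formula to $|Y_t(\theta)|^2$ and integrate against $\nu$. The stochastic Fubini theorem applies because $\int|Y_s|^2\diff\nu\le C\|Y_s\|_\cH^2$, and we obtain \eqref{Ito}. Its right-hand side is finite, so the choice $\nu=r\mu$ shows that $Y\in\Lambda$.

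Integrating \eqref{S} against the finite measure $\ind_{[0,N]}\mu$ gives \eqref{conv} with this measure in place of $\mu$, and with the corresponding kernel, which increases to $K$ as $N\to\infty$. For a.e.\ $t>0$ we have, a.s., $Y_t\in\cV\subset L^1(\mu)$ and
\[
\int_0^t\big\{K(t-s)|\beta_s|+K(t-s)^2|\gamma_s|^2\big\}\,\diff s<\infty,
\]
since a convolution of locally integrable functions is locally integrable. For such $t$, dominated convergence for Lebesgue and stochastic integrals lets us send $N\to\infty$.
\end{proof}

A \emph{control} is a predictable $\bR^n$-valued process $h$ such that $\|h\|:=(\int_0^\infty|h_t|^2\,\diff t)^{1/2}$ is a.s.\ bounded by a deterministic constant.

\begin{defi}
Let $b$ and $\sigma$ be continuous and of linear growth, and fix a setup.
\begin{itemize}
\item A \emph{solution of the SVE} \eqref{SVE} is a predictable process $X$, with paths in $L^2_\loc$, for which \eqref{SVE} holds a.s.\ for a.e.\ $t>0$.
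\item Given a control $h$, a \emph{solution of} $\SEE(\xi,b,\sigma,h)$ is an adapted process $Y$, with paths in $\Lambda$, such that
\[
Y=S\Big(\xi,\int_0^\cdot\big\{b(\mu[Y_s])+h_s\big\}\,\diff s+\int_0^\cdot\sigma(\mu[Y_s])\,\diff W_s\Big).
\]
A \emph{(mild) solution of} \eqref{SEE} is a solution of $\SEE(y,b,\sigma,0)$.
\end{itemize}
A \emph{weak solution} is a solution together with its setup. \emph{Uniqueness in law} refers to the law of $X$ on $L^2_\loc$, or of $Y$ on $\Lambda$.
\end{defi}

These are the notions of \cite{Ha25}. The additional integrability conditions listed there follow from linear growth and \eqref{trace}.

\begin{prop}\label{equiv}
For $y\in\cH$, the solutions of \eqref{SVE} with $x=\cK y$ are exactly the processes $\mu[Y]$ with $Y$ a solution of \eqref{SEE}, up to $\diff t\otimes\bP$-null sets.
\end{prop}

\begin{proof}
If $Y$ solves \eqref{SEE}, then $\mu[Y]$ solves \eqref{SVE} by \eqref{conv}. Conversely, let $X$ solve \eqref{SVE}, and put $Y:=S(y,\int_0^\cdot b(X_s)\,\diff s+\int_0^\cdot\sigma(X_s)\,\diff W_s)$. Then $\mu[Y]=X$ a.e.\ by \eqref{conv}, so $Y$ solves \eqref{SEE}.
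\end{proof}


\section{Main result}\label{sec-main}

Following \cite{Ha25}, define for $m\ge1$
\[
r_m(\theta):=\frac{r(m\vee\theta)}{r(m)},\qquad R_m:=\int r_m\,\diff\mu,\qquad\ep_m:=\int_{(m,\infty)}\frac{(1-r_m)^2}{\theta r_m}\,\diff\mu.
\]
Then $r\le r_m\le1\wedge(r/r(m))$, and $r_m=1$ on $[0,m]$. Since $\theta r^2\ge1$ for $\theta\ge1$, we have $\ep_m\le\int_{(m,\infty)}r\,\diff\mu\to0$. If $K$ is singular, then $\ep_m>0$, because $R_m<\infty=\mu(\bR_+)$.

For a uniformly continuous map $\varphi$ on $\bR^n$, let
\[
\rho_\varphi(t):=\inf\big\{at+a'\ :\ a,a'\ge0,\ |\varphi(x)-\varphi(x')|^2\le a|x-x'|^2+a'\text{ for all }x,x'\big\}.
\]
By uniform continuity, every $a'>0$ belongs to an admissible pair $(a,a')$. Hence $\varphi$ has linear growth and $\rho_\varphi(t)\to0$ as $t\downarrow0$. Taking the infimum in $a\ep^2|v|^2+a'\le(a\ep^2+a')(1+|v|^2)$, we get
\begin{equation}\label{modulus}
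|\varphi(x)-\varphi(x-\ep v)|^2\le\rho_\varphi(\ep^2)(1+|v|^2)\qquad(x,v\in\bR^n,\ \ep>0).
\end{equation}

\begin{theo}[{Hamaguchi \cite[Theorem 3.1]{Ha25}}]\label{main}
Under Assumption \ref{assum}, let $b$ and $\sigma$ be uniformly continuous, with $\sigma\sigma^\top\ge c_\UE I$ for some $c_\UE>0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $K$ is singular and $\liminf_{m\to\infty}R_m\rho_\sigma(\ep_m^2)/\ep_m=0$;
\item[(ii)] $K$ is regular and $\liminf_{\ep\downarrow0}\rho_\sigma(\ep^2)/\ep=0$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] For every $y\in\cH$, the SEE \eqref{SEE} has a weak solution, and all weak solutions have the same law $P^y$ on $\Lambda$.
\item[(b)] The map $y\mapsto P^y$ is continuous for the L\'evy--Prokhorov metric.
\item[(c)] Every weak solution of \eqref{SEE} is a time-homogeneous Markov process on $\cH$. It is Feller, in the sense that its semigroup preserves bounded continuous functions.
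\item[(d)] For every $y\in\cH$, the SVE \eqref{SVE} with $x=\cK y$ has a weak solution, which is unique in law. Its law on $L^2_\loc$ is continuous in $y$ for the L\'evy--Prokhorov metric.
\end{itemize}
\end{theo}

\begin{exam}
Let $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\frac12<\alpha<1$, so that $\mu(\diff\theta)$ is a multiple of $\theta^{-\alpha}\diff\theta$. Take $r=1\wedge\theta^{-1/2}$. By scaling, $R_m=R_1m^{1-\alpha}$ and $\ep_m=\ep_1m^{-\alpha}$. If $\sigma$ is $\gamma$-H\"older, then $\rho_\sigma(t)\le Ct^\gamma$, and the quantity in (i) is $O(m^{1-2\alpha\gamma})$. Thus (i) holds when $\alpha\gamma>\frac12$.
\end{exam}


\section{Proof of the main theorem}\label{sec-proof}

The hypotheses of Theorem \ref{main} are now in force. Lemma \ref{girsanov} removes a control by a change of measure, and Proposition \ref{key} constructs controls of small cost. The theorem follows by combining them.

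\subsection{Preliminaries}

Either of (i) and (ii) implies the following: for every $\kappa>0$ there are $m\ge1$ and $\ep\in(0,1]$ with
\begin{equation}\label{balance}
\ep\ge\ep_m,\qquad\rho_b(\ep^2)+\frac{R_m}{\ep}\rho_\sigma(\ep^2)\le\frac\kappa4.
\end{equation}
In case (i), take $\ep=\ep_m$ for a suitable large $m$. In case (ii), $R_m\le\mu(\bR_+)<\infty$ for all $m$, so choose $\ep$ first and then $m$ with $\ep_m\le\ep$.

Write
\[
\mu_m[y]:=\int r_my\,\diff\mu,\qquad\|y\|_m^2:=\int r_m|y|^2\,\diff\mu,\qquad[y]_m^2:=\int\theta r_m|y|^2\,\diff\mu.
\]
For $y\in\cV$, the Cauchy--Schwarz inequality applied to $\int(1-r_m)y\,\diff\mu$ gives
\begin{equation}\label{CS}
|\mu[y]-\mu_m[y]|^2\le\ep_m[y]_m^2.
\end{equation}

Call a pair $(b',\sigma')$ of continuous maps a \emph{$\delta$-approximation} if $|b'-b|\le\delta$ and $|\sigma'-\sigma|\le\delta$ everywhere. Lipschitz $\delta$-approximations exist for every $\delta>0$. Indeed, mollifications of a uniformly continuous map converge to it uniformly, and each has a bounded gradient. For a Lipschitz pair $(b',\sigma')$ and any control $h$, Proposition \ref{Lip} shows that $\SEE(y,b',\sigma',h)$ has a unique solution on any setup.

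\begin{lemm}\label{girsanov}
Let $(b',\sigma')$ be a $\delta$-approximation with $\delta\le\frac12c_\UE^{1/2}$. Let $Y$ solve $\SEE(y,b',\sigma',h)$, where $\|h\|\le\eta$ a.s.\ for a constant $\eta$. Then there is a probability measure $\bQ\sim\bP$, with
\[
\sup_A|\bP(A)-\bQ(A)|\le c_\UE^{-1/2}\eta,
\]
under which $Y$ is a weak solution of $\SEE(y,b',\sigma',0)$.
\end{lemm}

\begin{proof}
For $z\in\bR^n$ we have $|\sigma'^\top z|\ge(c_\UE^{1/2}-\delta)|z|$, so $\sigma'\sigma'^\top\ge\frac14c_\UE I$. Put $g_t:=\big(\sigma'^\top(\sigma'\sigma'^\top)^{-1}\big)(\mu[Y_t])\,h_t$. Then $\sigma'(\mu[Y_t])g_t=h_t$ and $\int_0^\infty|g_t|^2\,\diff t\le4\eta^2/c_\UE$. By Novikov's criterion,
\[
\frac{\diff\bQ}{\diff\bP}:=\exp\Big(-\int_0^\infty\langle g_t,\diff W_t\rangle-\frac12\int_0^\infty|g_t|^2\,\diff t\Big)
\]
defines an equivalent probability measure. By Girsanov's theorem, $W+\int_0^\cdot g_t\,\diff t$ is an $\bF$-Brownian motion under $\bQ$, and $Y$ solves the uncontrolled equation driven by it. Finally, $\bE[\log(\diff\bP/\diff\bQ)]=\frac12\bE\int_0^\infty|g_t|^2\,\diff t\le2\eta^2/c_\UE$, and Pinsker's inequality gives the bound.
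\end{proof}

\subsection{The key estimate}

\begin{prop}\label{key}
For every $\eta\in(0,1)$ there is $\delta>0$ with the following property. Let $(b_1,\sigma_1)$ and $(b_2,\sigma_2)$ be $\delta$-approximations, the second one Lipschitz, and let $y\in\cH$. On any setup, let $h$ be a control and let $Y^1$ solve $\SEE(\xi,b_1,\sigma_1,h)$, where $\|\xi-y\|_\cH\le\delta$ a.s. Then there is a control $u$ such that the solution $Y^2$ of $\SEE(y,b_2,\sigma_2,h+u)$ satisfies
\[
\|u\|\le\eta\ \text{ a.s.}\qquad\text{and}\qquad\bE\big[d_\Lambda(Y^1,Y^2)\big]\le\eta.
\]
\end{prop}

\begin{proof}
Choose $T\in\bN$, $\ell>0$ and $\kappa>0$, in this order, so that
\[
2^{-T}\le\eta/3,\qquad(2+T)\ell\le\eta^2/9,\qquad(1+T)\kappa\le\ell\eta/3.
\]
In particular $\kappa<\ell<\frac12$. Take $m$ and $\ep$ as in \eqref{balance}, and then $\delta$ so small that
\begin{equation}\label{delta}
8\delta^2(1+R_m/\ep)\le\kappa/2,\qquad\delta^2\le\kappa\ep\,r(m).
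\end{equation}

\emph{Step 1: the equation for the error.}
Let $X:=\mu[Y^1]$. The random maps
\[
x\mapsto b_1(X_t)-b_2(X_t-x)-x/\ep,\qquad x\mapsto\sigma_1(X_t)-\sigma_2(X_t-x)
\]
are uniformly Lipschitz, and are bounded by $2\delta$ at $x=0$. Proposition \ref{Lip}(i) therefore provides an adapted process $D$, with paths in $\Lambda$, such that
\begin{equation}\label{D}
D=S\Big(\xi-y,\int_0^\cdot(\beta_s-v_s)\,\diff s+\int_0^\cdot\gamma_s\,\diff W_s\Big),
\end{equation}
where
\[
v:=\mu[D]/\ep,\qquad\beta:=b_1(X)-b_2(X-\ep v),\qquad\gamma:=\sigma_1(X)-\sigma_2(X-\ep v).
\]

\emph{Step 2: the energy inequality.}
Put $p:=\mu_m[D]/\ep$. Identity \eqref{Ito} with $\nu=r_m\mu/\ep$ reads
\[
\frac1\ep\|D_t\|_m^2+\frac2\ep\int_0^t[D_s]_m^2\,\diff s=\frac1\ep\|\xi-y\|_m^2+\int_0^t\Big\{2\langle p_s,\beta_s-v_s\rangle+\frac{R_m}\ep|\gamma_s|^2\Big\}\,\diff s+M_t,
\]
where $M$ is a continuous local martingale with $M_0=0$. The first term on the right is at most $\delta^2/(\ep r(m))\le\kappa$. By \eqref{CS} and $\ep_m\le\ep$, we have $|v-p|^2\le[D]_m^2/\ep$ a.e. Hence
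\[
2\langle p,\beta-v\rangle=|\beta|^2-|\beta-p|^2+|v-p|^2-|v|^2\le|\beta|^2+\frac1\ep[D]_m^2-|v|^2.
\]
By \eqref{modulus}, $|\beta|^2\le2\rho_b(\ep^2)(1+|v|^2)+8\delta^2$, and the same bound with $\rho_\sigma$ holds for $|\gamma|^2$. So \eqref{balance} and \eqref{delta} give
\[
|\beta|^2+\frac{R_m}\ep|\gamma|^2\le\kappa(1+|v|^2).
\]
Since $\kappa\le\frac12$, these estimates combine to
\begin{equation}\label{energy}
\cE_t:=\frac1\ep\|D_t\|_m^2+\frac1\ep\int_0^t[D_s]_m^2\,\diff s+\frac12\int_0^t|v_s|^2\,\diff s\le\kappa(1+t)+M_t.
\end{equation}

\emph{Step 3: stopping.}
The process $\cE$ is continuous and $\cE_0\le\kappa<\ell$. Define
\[
\tau:=T\wedge\inf\{t\ge0:\cE_t\ge\ell\},\qquad u:=v\ind_{[0,\tau]}.
\]
Then $\|u\|^2\le2\ell\le\eta^2$. By \eqref{energy}, the local martingale $M_{\cdot\wedge\tau}$ is bounded below, so it is a supermartingale. Therefore $\ell\,\bP(\tau<T)\le\bE[\cE_\tau]\le\kappa(1+T)$, which gives $\bP(\tau<T)\le\eta/3$.

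Subtract \eqref{D} from the equation for $Y^1$. Since $\mu[Y^1-D]=X-\ep v$ a.e., the process $Y^1-D$ satisfies $\SEE(y,b_2,\sigma_2,h+u)$ on $[0,\tau]$. By Proposition \ref{Lip}(ii), $Y^1-Y^2=D$ on $[0,\tau]$. On the event $\{\tau=T\}$, using $r\le r_m$ and $\ep\le1$, we get
\[
\|Y^1-Y^2\|_{\Lambda_T}^2\le(1+T)\sup_{t\le T}\|D_t\|_m^2+\int_0^T[D_t]_m^2\,\diff t\le(2+T)\ell\le\eta^2/9.
\]
On this event, then, $d_\Lambda(Y^1,Y^2)\le\eta/3+2^{-T}\le2\eta/3$. On its complement we use $d_\Lambda\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Weak existence}

Fix $y\in\cH$ and a setup. Choose $\delta_k\downarrow0$ such that Proposition \ref{key} holds with $(\eta,\delta)=(2^{-k},\delta_k)$, and choose Lipschitz $\delta_k$-approximations $(b_k,\sigma_k)$. Let $h^1:=0$, and let $Y^1$ solve $\SEE(y,b_1,\sigma_1,0)$. Apply the proposition successively to the pairs $(b_k,\sigma_k)$ and $(b_{k+1},\sigma_{k+1})$. This yields controls $h^k$ and solutions $Y^k$ of $\SEE(y,b_k,\sigma_k,h^k)$ with
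\[
\|h^{k+1}-h^k\|\le2^{-k}\ \text{ a.s.},\qquad\bE\big[d_\Lambda(Y^k,Y^{k+1})\big]\le2^{-k}.
\]
Both bounds are summable. Hence, almost surely, $h^k$ converges in $L^2(\bR_+;\bR^n)$ to a control $h$ with $\|h\|\le1$, and $Y^k$ converges in $\Lambda$ to an adapted process $Y$.

It follows that $X^k:=\mu[Y^k]$ converges to $X:=\mu[Y]$ in $L^2_\loc$ a.s. For all $T,\ep>0$, \eqref{modulus} gives
\[
\int_0^T|\sigma_k(X^k_t)-\sigma(X_t)|^2\,\diff t\le2T\delta_k^2+2\rho_\sigma(\ep^2)\Big(T+\ep^{-2}\int_0^T|X^k_t-X_t|^2\,\diff t\Big).
\]
Letting $k\to\infty$ and then $\ep\to0$, we see that the left-hand side tends to zero a.s. The same holds for the drift. Therefore
\[
Z^k:=\int_0^\cdot\{b_k(X^k_s)+h^k_s\}\,\diff s+\int_0^\cdot\sigma_k(X^k_s)\,\diff W_s\ \longrightarrow\ Z:=\int_0^\cdot\{b(X_s)+h_s\}\,\diff s+\int_0^\cdot\sigma(X_s)\,\diff W_s
\]
locally uniformly in probability. By linearity and \eqref{Sbound}, we may pass to the limit in $Y^k=S(y,Z^k)$ and obtain $Y=S(y,Z)$. Thus $Y$ solves $\SEE(y,b,\sigma,h)$. By Lemma \ref{girsanov}, it is a weak solution of \eqref{SEE} under an equivalent measure.

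\subsubsection{Uniqueness in law, continuity and the Markov property}

\begin{claim}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $Y$ and $Y'$ be weak solutions of $\SEE(\xi,b,\sigma,0)$ and $\SEE(\xi',b,\sigma,0)$, possibly on different setups. If $\xi$ and $\xi'$ are both a.s.\ within distance $\delta$ of one point $y\in\cH$, then $d_\BL(\Law(Y),\Law(Y'))\le\eta$.
\end{claim}

\begin{proof}
For $\eta'\in(0,1)$, take $\delta\le\frac12c_\UE^{1/2}$ as in Proposition \ref{key}, and fix a Lipschitz $\delta$-approximation $(b_2,\sigma_2)$. By Proposition \ref{Lip}(iii), all weak solutions of $\SEE(y,b_2,\sigma_2,0)$ have the same law $Q^y$. Apply Proposition \ref{key} with $(b_1,\sigma_1)=(b,\sigma)$, $h=0$ and $Y^1=Y$. Then apply Lemma \ref{girsanov} to the resulting process $Y^2$, so that $\Law_\bQ(Y^2)=Q^y$. We obtain
\[
d_\BL(\Law_\bP(Y),Q^y)\le\bE[d_\Lambda(Y,Y^2)]+\sup_A|\bP(A)-\bQ(A)|\le(1+c_\UE^{-1/2})\eta'.
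\]
The same bound holds for $Y'$. Choose $\eta'$ so that $2(1+c_\UE^{-1/2})\eta'\le\eta$.
\end{proof}

With $\xi=\xi'=y$, the Claim gives uniqueness in law, and this completes (a). With $\xi=y$ and $\xi'=y'$, it gives $d_\BL(P^y,P^{y'})\le\eta$ whenever $\|y-y'\|_\cH\le\delta$, which proves (b). Assertion (d) follows from (a), (b), Proposition \ref{equiv} and the continuity of $w\mapsto\mu[w]$ from $\Lambda$ to $L^2_\loc$.

To prove (c), let $Y$ be a weak solution of \eqref{SEE}. Fix $s\ge0$, $A\in\cF_s$ and a $1$-Lipschitz function $f:\Lambda\to[0,1]$. The function $\bar f(z):=\int f\,\diff P^z$ is continuous on $\cH$ by (b). Given $\eta>0$, take $\delta$ from the Claim. Split $\cH$ into countably many Borel sets $B_j$ of diameter at most $\delta$, and put $A_j:=A\cap\{Y_s\in B_j\}$.

Suppose that $\bP(A_j)>0$. Equip $A_j$ with the measure $\bP(\,\cdot\mid A_j)$ and the trace of the filtration $(\cF_{s+t})_{t\ge0}$. Since $A_j\in\cF_s$, the process $W_{s+\cdot}-W_s$ is a Brownian motion on this space. By \eqref{S}, $S(y,Z)_{s+\cdot}=S(S(y,Z)_s,Z_{s+\cdot}-Z_s)$, so $Y_{s+\cdot}$ solves $\SEE(Y_s,b,\sigma,0)$ there. Its initial value is within $\delta$ of every $z\in B_j$. Comparing it with a solution started at $z$, the Claim gives
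\[
\big|\bE[f(Y_{s+\cdot})\mid A_j]-\bar f(z)\big|\le\eta\qquad\text{for all }z\in B_j.
\]
Substitute $z=Y_s(\omega)$, integrate over $\omega\in A_j$, and sum over $j$. This yields
\[
\big|\bE\big[\big(f(Y_{s+\cdot})-\bar f(Y_s)\big)\ind_A\big]\big|\le\eta.
\]
Now $\eta$ is arbitrary, and bounded Lipschitz functions determine finite measures. Hence the conditional law of $Y_{s+\cdot}$ given $\cF_s$ is $P^{Y_s}$, which is the time-homogeneous Markov property. Finally, $w\mapsto w_t$ is continuous from $\Lambda$ to $\cH$. So for bounded continuous $\phi$ on $\cH$, the function $y\mapsto\int\phi(w_t)\,P^y(\diff w)$ is bounded and continuous by (b). This is the Feller property. \qed

\subsection{Remarks on the proof}

The balance condition enters only through \eqref{balance}, and we do not weaken it. In Step 2, the requirement $\ep\ge\ep_m$ lets the dissipation $[D]_m^2$ absorb the difference between $\mu[D]$ and $\mu_m[D]$. The smallness of $R_m\rho_\sigma(\ep^2)/\ep$ lets the feedback absorb the It\^o correction. Ellipticity is used only in Lemma \ref{girsanov}.

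The number $\delta$ in the Claim does not depend on $y$, so $y\mapsto P^y$ is in fact uniformly continuous for $d_\BL$. The proof of (c) also works when $s$ is a finite stopping time, and so gives the strong Markov property.


\appendix
\section{Appendix}

Here we carry out the usual Picard iteration, in the form used above.

\begin{prop}\label{Lip}
Fix a setup and a bounded $\cF_0$-measurable $\cH$-valued random variable $\xi$. Let $F_t(x)\in\bR^n$ and $G_t(x)\in\bR^{n\times d}$ be predictable for each $x\in\bR^n$, and Lipschitz in $x$ with a deterministic constant $L$. Assume that $\bE\int_0^\infty e^{-t}(|F_t(0)|^2+|G_t(0)|^2)\,\diff t<\infty$. Consider the equation
\begin{equation}\label{LipEq}
Y=S\Big(\xi,\int_0^\cdot F_s(\mu[Y_s])\,\diff s+\int_0^\cdot G_s(\mu[Y_s])\,\diff W_s\Big)
\end{equation}
for adapted processes with paths in $\Lambda$.
\begin{itemize}
\item[(i)] There is a solution $Y$.
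\item[(ii)] If an adapted process $Y'$ with paths in $\Lambda$ satisfies \eqref{LipEq} on $[0,\tau]$, where $\tau\le\infty$ is a stopping time, then $Y'=Y$ on $[0,\tau]$ a.s.
\item[(iii)] If $\xi$, $F$ and $G$ are deterministic, then the law of $Y$ does not depend on the setup.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $c\ge1$, put $K_c(t):=e^{-ct}K(t)$ and $\|X\|_*^2:=\bE\int_0^\infty e^{-2ct}|X_t|^2\,\diff t$. For a predictable $X$ with $\|X\|_*<\infty$, define
\[
Z^X:=\int_0^\cdot F_s(X_s)\,\diff s+\int_0^\cdot G_s(X_s)\,\diff W_s,\qquad\Phi(X):=\mu[S(\xi,Z^X)].
\]
By \eqref{conv}, \eqref{Ky}, Young's convolution inequality and It\^o's isometry, $\|\Phi(0)\|_*<\infty$ and
\[
\|\Phi(X)-\Phi(X')\|_*\le L\big(\|K_c\|_{L^1(\bR_+)}+\|K_c\|_{L^2(\bR_+)}\big)\|X-X'\|_*.
\]
By dominated convergence, the constant is at most $\frac12$ for large $c$. Fix such a $c$. Then $\Phi$ has a fixed point $X$, and $Y:=S(\xi,Z^X)$ solves \eqref{LipEq}.

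(ii) Let $X':=\mu[Y']$, and set
\[
\tau_N:=\tau\wedge\inf\Big\{t\ge0:\int_0^t|X'_s-X_s|^2\,\diff s\ge N\Big\},\qquad\tilde X:=X+(X'-X)\ind_{[0,\tau_N]}.
\]
Then $\|\tilde X-X\|_*<\infty$. Since $S$ is non-anticipating, $\Phi(\tilde X)=X'$ on $[0,\tau_N]$. Hence
\[
\|\tilde X-X\|_*\le\|\Phi(\tilde X)-\Phi(X)\|_*\le\tfrac12\|\tilde X-X\|_*,
\]
so $\tilde X=X$. Letting $N\to\infty$ gives $X'=X$ a.e.\ on $[0,\tau]$, and then \eqref{LipEq} gives $Y'=Y$ on $[0,\tau]$.

(iii) Apply (i) on Wiener space with its augmented natural filtration. The solution is a.s.\ equal to a Borel function $\Psi$ of the Brownian path. On any other setup, $\Psi(W)$ solves \eqref{LipEq}, so $Y=\Psi(W)$ by (ii).
\end{proof}


\end{document}
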